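\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}

\newcommand{\set}[1]{\left\{#1\right\}}
\def\uu{\mathcal U}
\def\vv{\mathcal V}
\def\uuu{\overline{\mathcal U}}
\numberwithin{equation}{section}

\begin{document}

\title{Univoque sets and their gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Vries and Komornik determined, for every base $q>1$, the closure of the set
$\uu_q$ of numbers with exactly one expansion in base $q$, and they counted the
expansions of each point of a closed set $\vv_q\supset\uu_q$.

We give a short, self-contained proof of these results, valid for every alphabet
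$\set{0,\ldots,M}$. The complement of $\uu_q$ is a countable union of closed
intervals, and the complement of $\vv_q$ is the union of their interiors. The
closure of $\uu_q$ is found by deciding whether two of these intervals can touch
at a point of $\vv_q$. Baire's theorem then replaces the construction of
approximating unique expansions.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{s1}

Expansions in non-integer bases go back to R\'enyi \cite{R} and Parry \cite{P}.
In such a base most numbers have many expansions, but Erd\H os, Horv\'ath and
Jo\'o \cite{EHJ} found bases in which $1$ has only one. The closure of the set
$\uu$ of these bases was determined by Komornik and Loreti \cite{KL}.

For a fixed base $q$, the size of the set $\uu_q$ of numbers with only one
expansion was studied by Glendinning and Sidorov \cite{GS}, and its topology by
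de Vries and Komornik \cite{DVK}. The strategy of \cite{DVK} was extended to
larger alphabets by de Vries, Komornik and Loreti \cite{DKL2}, and the results
were extended to double bases by Komornik, Li and Zou \cite{KLZ}. Our aim is a
simpler proof of the main theorem of \cite{DVK} and of its two companions, which
treat the remaining bases. We begin with the notation.

Fix a positive integer $M$. All \emph{sequences} $c=c_1c_2\ldots$ and finite
\emph{blocks} have their digits in $\set{0,\ldots,M}$. Sequences, and blocks of
equal length, are ordered lexicographically. The length of a block $w$ is $|w|$.
The \emph{tails} of $c$ are the sequences $\sigma^nc:=c_{n+1}c_{n+2}\ldots$,
$n\ge0$. A bar denotes \emph{conjugation}, which replaces each digit $i$ by $M-i$
and reverses the order. A sequence is \emph{finite} if it ends with $0^\infty$
and \emph{infinite} otherwise. It is \emph{doubly infinite} if it ends with
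neither $0^\infty$ nor $M^\infty$.

For a \emph{base} $q\in(1,M+1]$ we put
\begin{equation*}
\pi(c)=\pi_q(c):=\sum_{i=1}^\infty\frac{c_i}{q^i},\qquad
\mu:=\frac M{q-1},\qquad J_q:=[0,\mu],
\end{equation*}
and we call $c$ an \emph{expansion} of $\pi(c)$. Conjugation maps the expansions
of $x$ onto those of $\mu-x$. The largest expansion of $x\in J_q$ is called
\emph{greedy}. For $x>0$ the largest infinite expansion $a(x)=(a_i(x))$ is called
\emph{quasi-greedy}. We set $a(0):=0^\infty$ and $\alpha=(\alpha_i):=a(1)$. The
sets to be compared are
\begin{align*}
\uu_q&:=\set{x\in J_q: x\text{ has exactly one expansion}},\\
\vv_q&:=\set{x\in J_q:\sigma^na(x)\ge\overline\alpha\ \text{ whenever }a_n(x)>0},
\end{align*}
and the relevant sets of bases are
\begin{equation*}
\uu:=\set{q:1\in\uu_q},\qquad
\vv:=\set{q:\sigma^k\alpha\ge\overline\alpha\ \text{ for all }k\ge1}.
\end{equation*}
A bar over a set denotes its closure. The proofs in \cite{DVK} take as given the
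following theorem of \cite{KL} (see \cite{DKL1} for general alphabets). Here it
will be proved along the way.

\begin{theorem}\label{t11}
We have $q\in\uuu$ if and only if $\sigma^k\alpha>\overline\alpha$ for all
$k\ge1$.
\end{theorem}

The main result is the following \cite[Theorem 1.3]{DVK}.

\begin{theorem}\label{t12}
For every $q\in\uuu$ the following statements hold.
\begin{itemize}
\item[\rm(i)] The closure of $\uu_q$ is $\vv_q$.
\item[\rm(ii)] $\vv_q\setminus\uu_q$ is a countably infinite dense subset of
$\vv_q$.
\item[\rm(iii)] For $q\in\uu$, every point of $\vv_q\setminus\uu_q$ has precisely
two expansions.
\item[\rm(iv)] For $q\notin\uu$, every point of $\vv_q\setminus\uu_q$ has
precisely $\aleph_0$ expansions.
\end{itemize}
\end{theorem}

The other bases are covered by \cite[Theorems 1.4 and 1.5]{DVK}:

\begin{theorem}\label{t13}
For every $q\in\vv\setminus\uuu$ the following statements hold.
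\begin{itemize}
\item[\rm(i)] Both $\uu_q$ and $\vv_q$ are closed.
\item[\rm(ii)] $\vv_q\setminus\uu_q$ is a countably infinite, discrete and dense
subset of $\vv_q$.
\item[\rm(iii)] Every point of $\vv_q\setminus\uu_q$ has precisely $\aleph_0$
expansions, and the greedy one is finite.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t14}
For every base $q\notin\vv$ we have $\uu_q=\overline{\uu_q}=\vv_q$.
\end{theorem}

\begin{remarks}\mbox{}
\begin{itemize}
\item In particular, $\uu_q$ is closed exactly when $q\notin\uuu$.
\item In \cite{DVK} the alphabet varies with the base: $M=\lceil q\rceil-1$. The
two conventions give the same sets $\uu$ and $\vv$ within $(M,M+1]$. They also
give the same set $\uuu$ there, because $(M,M+1)$ is open and $M+1\in\uu$. So the
original theorems are the case $q>M$ of those above. The general case is
\cite[Theorems 1.2, 1.4 and 1.5]{DKL2}.
\item Theorems 1.6--1.9 of \cite{DVK}, which build on these results and describe
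how $\uu_q$ varies with $q$, are not reproved here.
\end{itemize}
\end{remarks}

In \cite{DVK} each density statement is proved by writing down approximating
sequences and checking lexicographic inequalities for their tails. The expansions
are counted by two case analyses, which start from the lists of expansions of $1$
found in \cite{KL}. We work instead with a family of open intervals, called gaps,
whose union is $J_q\setminus\vv_q$. The key step is that for $q\in\vv$ a longest
gap in a connected component of $J_q\setminus\vv_q$ fills that component. The
isolated points of $\vv_q$ are then the points of $\vv_q$ where two gaps touch.
For $q\in\uuu$ there are none, and $\uu_q$ is dense in $\vv_q$ just because
$\vv_q\setminus\uu_q$ is countable.

Several ingredients are known. The gaps are the interiors of the preimages of the
\emph{switch regions}, a standard tool \cite{DK,GS}. Lemma~\ref{l31}~(i), and an
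argument close to our proof of Theorem~\ref{t14}, appear in Baker, Dajani and
Jiang \cite{BDJ}. The descriptions of $\vv$ and $\vv_q$ by doubly infinite
expansions are taken from \cite{DKL1,DKL2}. The components of $J_q\setminus\vv_q$
are described in \cite[Theorem 1.10]{DKL2}, which is proved there after the three
theorems above; see also \cite{KLZ}. Labelling a component by a shortest block is
analogous to the use of pseudocenters for sets of parameters in \cite{CT,BCIT}.
Our contribution is to identify the components first, by a direct extremal
argument, and to deduce the theorems from this.

Section~\ref{s2} contains two classical lemmas, and Section~\ref{s3} studies the
gaps. Theorem~\ref{t12} is proved in Section~\ref{s4}, together with the easy half
of Theorem~\ref{t11}. The other half is needed only for Theorem~\ref{t13}; it is
proved in Section~\ref{s5}, with Theorems~\ref{t13} and \ref{t14}. No result on
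non-integer bases is used without proof.

\section{Quasi-greedy expansions}\label{s2}

If $q=M+1$, then $\alpha=M^\infty$, $q\in\uu$ and $\vv_q=[0,1]$. The set
$\vv_q\setminus\uu_q$ consists of the fractions $k/q^n\in(0,1)$, each of which has
two expansions, so all four theorems hold. \emph{From now on we assume that
$1<q<M+1$.} Thus $\mu>1$. The endpoints of $J_q$ have the unique expansions
$0^\infty$ and $M^\infty$, and they belong to $\vv_q$.

The next two lemmas are essentially due to R\'enyi \cite{R} and Parry \cite{P}.

\begin{lemma}\label{l21}\mbox{}
\begin{itemize}
\item[\rm(i)] If $0<x<\mu$, then $a(x)$ exists and is doubly infinite, and every
infinite sequence $c>a(x)$ satisfies $\pi(c)>x$.
\item[\rm(ii)] We have $\alpha_1>0$. Moreover, $\pi(\sigma^n\alpha)\le1$ and
$\sigma^n\alpha\le\alpha$ for all $n\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $x_0:=x$, and for $n\ge1$ let $a_n$ be the largest digit such that
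$x_n:=qx_{n-1}-a_n$ is positive. If $a_n<M$, then $x_n\le1$. If $a_n=M$ and
$x_{n-1}<\mu$, then $x_n<x_{n-1}$. By induction,
\begin{equation}\label{21}
0<x_n\le\max\set{1,x}<\mu\quad\text{and}\quad
x=\sum_{i=1}^n\frac{a_i}{q^i}+\frac{x_n}{q^n}.
\end{equation}
Hence $a=(a_i)$ is an expansion of $x$ with $\pi(\sigma^na)=x_n\in(0,\mu)$, so it
is doubly infinite. If an infinite sequence $c>a$ first differs from $a$ at place
$n$, then $a_n<M$, so $x_n\le1$ and
$\pi(c)>\sum_{i\le n}a_iq^{-i}+q^{-n}\ge x$. In particular, $a=a(x)$.

(ii) Take $x=1$. The three claims follow from $q>1$, from \eqref{21} and from
part~(i), respectively.
\end{proof}

\begin{lemma}\label{l22}
Let $e$ be an infinite expansion of $1$, and let $d$ be a sequence such that
$\sigma^nd\le e$ whenever $d_n<M$. If $d'>d$ and $\pi(d')=\pi(d)$, then $d'$ is
finite, and $\sigma^nd=e$ for some $n\ge1$.
\end{lemma}

\begin{proof}
Put $I:=\set{n\ge1:d_n<M}$, $t_n:=\pi(\sigma^nd)-1$ and $s:=\sup_{n\in I}t_n$. Let
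$n\in I$. If $\sigma^nd=e$, then $t_n=0$. Otherwise these two sequences first
differ at a place $k$ where $d_{n+k}<e_k$. Then $n+k\in I$ and, since $e$ is
infinite,
\begin{equation*}
t_n\le\sum_{i=1}^k\frac{e_i}{q^i}-1+\frac{t_{n+k}}{q^k}<\frac s{q^k}.
\end{equation*}
If $s$ were positive, we would get $s\le s/q$. So $s\le0$, and for $n\in I$ we
have $t_n<0$ unless $\sigma^nd=e$.

Now let $n$ be the first place where $d'$ and $d$ differ. Then $n\in I$ and
$t_n\ge\pi(\sigma^nd')\ge0$. Hence $\sigma^nd=e$ and $\pi(\sigma^nd')=0$.
\end{proof}

\section{Some preliminary results on gaps}\label{s3}

Let $W$ be the set of nonempty blocks whose last digit is positive. For $w\in W$
we obtain $w^-$ by lowering this digit by one, and we put
\begin{equation}\label{31}
l_w:=\pi(w0^\infty)=\pi(w^-\alpha),\qquad
r_w:=\pi(w^-M^\infty)=\pi(w\overline\alpha).
\end{equation}
Then $0<l_w<r_w<\mu$. We call $G_w:=(l_w,r_w)$ a \emph{gap}; its length is
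$(\mu-1)q^{-|w|}$.

Suppose that two expansions $c>d$ of $x$ first differ at place $n$, and let
$w=c_1\ldots c_n$. Comparing $c$ with $w0^\infty$ and $d$ with $w^-M^\infty$ digit
by digit, we get
\begin{equation}\label{32}
x\in[l_w,r_w],\quad\text{and}\quad
x\in G_w\ \text{ if $c$ and $d$ are doubly infinite.}
\end{equation}

\begin{lemma}\label{l31}
Let $x\in J_q$.
\begin{itemize}
\item[\rm(i)] We have $x\notin\uu_q$ if and only if $x\in[l_w,r_w]$ for some
$w\in W$.
\item[\rm(ii)] The following are equivalent: {\rm(a)} $x\notin\vv_q$; {\rm(b)} $x$
lies in a gap; {\rm(c)} $x$ has at least two doubly infinite expansions.
\end{itemize}
Hence $\vv_q$ is closed and contains $\uu_q$, and $\vv_q\setminus\uu_q$ is the
countable set of those endpoints of gaps that belong to $\vv_q$.
\end{lemma}

\begin{proof}
If $x=l_w+tq^{-|w|}$ with $0\le t\le\mu-1$, then $w\,a(t)$ and $w^-a(t+1)$ are two
expansions of $x$. Both are doubly infinite if $0<t<\mu-1$. Together with
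\eqref{32} this proves (i) and (b)$\Rightarrow$(c).

(a)$\Rightarrow$(b). Write $a(x)=wc$ with $w\in W$ and $\overline c>\alpha$. By
Lemma~\ref{l21}~(i), $c$ is doubly infinite and $\pi(\overline c)>1$. So
$0<\pi(c)<\mu-1$, that is, $x\in G_w$.

(c)$\Rightarrow$(a). Suppose that $x\in\vv_q$. An expansion of $x$ larger than
$a(x)$ ends with $0^\infty$, by definition. A smaller one ends with $M^\infty$, by
Lemma~\ref{l22} with $e=\alpha$ and $d=\overline{a(x)}$. So (c) fails.
\end{proof}

\begin{lemma}\label{l32}
If $x\in\vv_q$ and $w\in W$, then
\begin{equation}\label{33}
x=l_w\iff a(x)=w^-\alpha,\qquad x=r_w\iff a(x)=w\overline\alpha.
\end{equation}
The expansions of $x$ other than $a(x)$ are the sequences $w0^\infty$ with $x=l_w$
and the sequences $w^-M^\infty$ with $x=r_w$.
\end{lemma}

\begin{proof}
We may assume that $0<x<\mu$. Then $a(x)$ is the only doubly infinite expansion of
$x$, so every other expansion has the form $w0^\infty$ or $w^-M^\infty$ with
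$w\in W$. As $w^-\alpha$ and $w\overline\alpha$ are doubly infinite, both claims
follow from \eqref{31}.
\end{proof}

\begin{lemma}\label{l33}
We have $q\in\vv$ if and only if $1\in\vv_q$. In this case $\mu\le2$, and
$\sigma^k\alpha>\overline\alpha$ whenever $\alpha_k=0$.
\end{lemma}

\begin{proof}
Clearly $q\in\vv$ implies $1\in\vv_q$. Conversely, let $1\in\vv_q$. If
$\alpha_k=0$, then $k\ge2$ and
$\sigma^k\alpha>0\,\sigma^k\alpha=\sigma^{k-1}\alpha$. By induction
$\sigma^k\alpha\ge\overline\alpha$ for all $k\ge1$, strictly if $\alpha_k=0$.
Finally, $0<\pi(\sigma\alpha)\le1$, so $\mu>2$ would put $1$ in the gap
$G_{\alpha_1}$.
\end{proof}

We come to the key step.

\begin{proposition}\label{p34}
If $q\in\vv$, then every connected component of $J_q\setminus\vv_q$ is a gap.
\end{proposition}

\begin{proof}
A component $C$ is the union of the gaps that meet it. Choose $G_w\subset C$ with
$n:=|w|$ minimal. It suffices to show that both endpoints of $G_w$ lie in $\vv_q$.

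Such an endpoint $x$ has the doubly infinite expansion $c=w^-\alpha$ or
$c=w\overline\alpha$. If $x\notin\vv_q$, it has a second one, $d$. Since
$1\in\vv_q$, the only doubly infinite expansions of $1$ and $\mu-1$ are $\alpha$
and $\overline\alpha$. So $c$ and $d$ first differ at a place $k\le n$. By
\eqref{32}, $x\in G_v$ for a block $v$ of length $k$ that begins with
$w_1\ldots w_{k-1}$. This gap meets $G_w$, so $k=n$ by minimality. But then $G_v$
is a translate of $G_w$ by an integer multiple of $q^{-n}$. Its length is at most
$q^{-n}$ because $\mu\le2$, so it cannot contain the endpoint $x$ of $G_w$. This
is a contradiction.
\end{proof}

\begin{corollary}\label{c35}
Let $q\in\vv$.
\begin{itemize}
\item[\rm(i)] The set $\vv_q\setminus\uu_q$ is countably infinite and dense in
$\vv_q$.
\item[\rm(ii)] If $q\notin\uu$, then $\alpha=u^\infty$ for some block $u$, and
every point of $\vv_q\setminus\uu_q$ has precisely $\aleph_0$ expansions.
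\end{itemize}
\end{corollary}

\begin{proof}
(i) Every $x\in(0,\mu)$ is the limit of the points $l_w$, where $w\in W$ runs over
prefixes of $a(x)$. So the union $J_q\setminus\vv_q$ of the gaps is dense in
$J_q$. The endpoints of its components are therefore dense in $\vv_q$, and they
lie in $\vv_q\setminus\uu_q$ by Proposition~\ref{p34}. This countable set is
infinite, because $0$ lies in its closure but not in the set itself.

(ii) Here $1\in\vv_q\setminus\uu_q$, so $1$ is an endpoint of a gap $G_w$. By
\eqref{33}, either $\alpha=w^-\alpha$ or
$\alpha=w\overline\alpha=w\overline w\alpha$. In both cases $\alpha=(v^-)^\infty$
for some $v\in W$. Then $\pi(v0^\infty)=\pi(v^-\alpha)=1$, so all the sequences
$(v^-)^Nv0^\infty$, $N\ge0$, are expansions of $1$. Thus $1$ and $\mu-1$ have
infinitely many expansions, and by \eqref{31} so does every endpoint of a gap. By
Lemma~\ref{l32}, a point of $\vv_q$ has at most countably many.
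\end{proof}

Whether two gaps touch at a point of $\vv_q$ depends on the condition
\begin{equation}\label{34}
\sigma^k\alpha=\overline\alpha\quad\text{for some }k\ge1.
\end{equation}

\begin{lemma}\label{l36}
Let $q\in\vv$.
\begin{itemize}
\item[\rm(i)] If \eqref{34} fails, then no point of $\vv_q$ is both a left endpoint
of a gap and a right endpoint of a gap.
\item[\rm(ii)] If \eqref{34} holds, then every point of $\vv_q\setminus\uu_q$ is
both, and $1\in\vv_q\setminus\uu_q$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $l_w=r_v\in\vv_q$, then $w^-\alpha=v\overline\alpha$ by \eqref{33}. Deleting
the first $\max\set{|v|,|w|}$ digits and conjugating if necessary, we get
$\sigma^k\alpha=\overline\alpha$ for some $k\ge0$. If $k=0$, then $\alpha$ is
constant, and $k=1$ works as well.

(ii) Lemma~\ref{l33} gives $\alpha_k>0$. Hence $\alpha=w\overline\alpha$ for some
$w\in W$, and $\overline\alpha=\overline w\alpha=v^-\alpha$ for some $v\in W$. So
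a sequence that has one of the two forms in \eqref{33} also has the other.
Moreover, $1=r_w$.
\end{proof}

\section{Proof of Theorem~\ref{t12}}\label{s4}

We first prove the ``only if'' part of Theorem~\ref{t11}.

\begin{lemma}\label{l41}
If $q\in\uuu$, then $q\in\vv$ and \eqref{34} fails.
\end{lemma}

\begin{proof}
The endpoints $l_w(p)=\pi_p(w0^\infty)$ and $r_w(p)=\pi_p(w^-M^\infty)$ are
continuous decreasing functions of the base $p$. If $q\notin\vv$, then
$l_w(q)<1<r_w(q)$ for some $w\in W$, and this remains true for $p$ near $q$. If
$q\in\vv$ and \eqref{34} holds, then $1=l_w(q)=r_v(q)$ for some $v,w\in W$ by
Lemma~\ref{l36}~(ii). For $p$ near $q$ we then have
\begin{equation*}
l_w(p)\le1<r_w(p)\ \text{ if }p\ge q,\qquad
l_v(p)<1\le r_v(p)\ \text{ if }p\le q.
\end{equation*}
In either case Lemma~\ref{l31}~(i) shows that no base near $q$ belongs to $\uu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t12}]
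By Lemma~\ref{l41}, $q\in\vv$ and \eqref{34} fails. Parts (ii) and (iv) are thus
contained in Corollary~\ref{c35}.

(i) By Proposition~\ref{p34}, an isolated point of $\vv_q$ in $(0,\mu)$ would be
the right endpoint of one gap and the left endpoint of another, contrary to
Lemma~\ref{l36}~(i). The points $0$ and $\mu$ are not isolated either, as they are
not endpoints of gaps. So $\vv_q$ is a closed set without isolated points. By
Baire's theorem, the complement of a countable subset of $\vv_q$ is dense in
$\vv_q$. This applies to $\uu_q$.

(iii) Let $x\in\vv_q\setminus\uu_q$. By Lemma~\ref{l32}, every expansion of $x$
other than $a(x)$ first differs from $a(x)$ at a place $n$ where
$\sigma^na(x)\in\set{\alpha,\overline\alpha}$. It is determined by $n$, because
$\alpha\ne\overline\alpha$ when \eqref{34} fails. If two such expansions existed,
with places $j<n$, then the second would give another expansion of
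$\pi(\sigma^ja(x))\in\set{1,\mu-1}$. This is impossible for $q\in\uu$.
\end{proof}

\begin{remark}
The refinements listed after Theorem 1.3 in \cite{DVK} follow as well.
Lemma~\ref{l32} gives all expansions of each $x\in\vv_q\setminus\uu_q$. The greedy
one is finite if $x$ is the left endpoint of a component of $J_q\setminus\vv_q$,
and it is $a(x)$, which ends with $\overline\alpha$, if $x$ is a right endpoint.
Endpoints of either kind are dense in $\vv_q$, since we have shown that $\vv_q$ is
a Cantor set. The map $x\mapsto\mu-x$ preserves $\vv_q$ by Lemma~\ref{l31}~(ii),
so it exchanges the two kinds.
\end{remark}

\section{Proof of Theorems~\ref{t13} and \ref{t14}}\label{s5}

The next lemma completes the proof of Theorem~\ref{t11}. The strict inequality in
\eqref{51} is the periodic case of a lemma of \cite{KL}, quoted as Lemma 4.1 in
\cite{DVK}.

\begin{lemma}\label{l51}
If $q\in\vv$ and \eqref{34} fails, then $q\in\uuu$.
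\end{lemma}

\begin{proof}
We may assume that $q\notin\uu$. By Corollary~\ref{c35}, $\alpha=u^\infty$ for a
block $u$ of some length $m$. All tails of $\alpha$ are larger than
$\overline\alpha$ and have period $m$, so
\begin{equation}\label{50}
\text{every block of length $m$ in $\alpha$ is larger than $\overline u$.}
\end{equation}
Let $\gamma$ be the smallest tail of $\alpha$, and write $\alpha=w\gamma$ with
$|w|>m$. Let $N\ge1$, so that $\alpha=u^Nw\gamma$. We claim that every suffix $z$
of $u^Nw$, of length $j\ge1$, satisfies
\begin{equation}\label{51}
\overline{\alpha_1\ldots\alpha_j}<z\le\alpha_1\ldots\alpha_j.
\end{equation}
Indeed, $z\gamma$ is a tail of $\alpha$, so
$\overline\alpha<\gamma\le z\gamma\le\alpha$. It remains to exclude
$z=\overline{\alpha_1\ldots\alpha_j}$. In that case
$z\overline\alpha\le z\,\overline{\sigma^j\alpha}=\overline\alpha$. Iterating this
inequality and $\gamma\le z\gamma$, we get $\gamma\le z^\infty\le\overline\alpha$,
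a contradiction.

The case $j=1$ of \eqref{51} shows that $w\in W$. Put $c:=u^N(w^-)^\infty$ and
$L:=|u^Nw|>2m$. The first $L-1$ digits of $c$ are those of $\alpha$. We show that
\begin{equation}\label{52}
\overline c<\sigma^nc<c\quad\text{for all }n\ge1.
\end{equation}
The tail $\sigma^nc$ begins with $z^-u$, where $z$ is a suffix of $u^Nw$ of length
$j$ with $1\le j<L$. The upper bound follows from
$z^-<\alpha_1\ldots\alpha_j=c_1\ldots c_j$. If $j>m$, then the first $m$ digits of
$\sigma^nc$ form a block of $\alpha$, and the lower bound follows from \eqref{50}.
If $j\le m$, then \eqref{51} gives $z^-\ge\overline{\alpha_1\ldots\alpha_j}$ and
\eqref{50} gives $u>\overline{\alpha_{j+1}\ldots\alpha_{j+m}}$, so that
$z^-u>\overline{c_1\ldots c_{j+m}}$. This proves \eqref{52}. In particular, $c$ is
infinite.

Let $1<q_1<q<q_2<M+1$. Since $\pi_{q_1}(\alpha)>1>\pi_{q_2}(\alpha)$, the same
inequalities hold for $c$ if $N$ is large. Then $\pi_p(c)=1$ for some
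$p\in(q_1,q_2)$. Apply Lemma~\ref{l22} in base $p$ with $e=c$, first to $d=c$ and
then to $d=\overline c$. Since the inequalities \eqref{52} are strict, $1$ has no
expansion in base $p$ larger or smaller than $c$. Hence $p\in\uu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t13}]
By Lemma~\ref{l51}, condition \eqref{34} holds. By Lemma~\ref{l36}~(ii), every
$x\in\vv_q\setminus\uu_q$ has a gap on each side, so it is isolated in $\vv_q$.
Thus $\vv_q\setminus\uu_q$ is discrete and relatively open in the closed set
$\vv_q$, and $\uu_q$ is closed. Since $x=l_w$ for some $w\in W$, it has the
expansion $w0^\infty>w^-\alpha=a(x)$. Its greedy expansion is therefore larger
than $a(x)$, hence finite. The other assertions are contained in
Corollary~\ref{c35}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t14}]
By Lemmas~\ref{l33} and \ref{l31}, the number $1$ has two doubly infinite
expansions, and so does $\mu-1$. Prefixing them with $w^-$ and $w$, respectively,
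we see that neither $l_w$ nor $r_w$ lies in $\vv_q$, for any $w\in W$. By
Lemma~\ref{l31}, $\uu_q$ equals the closed set $\vv_q$.
\end{proof}

We end with an illustration of the two cases of Lemma~\ref{l36}.

\begin{example}
Let $M=1$. If $q^2=q+1$, then $\alpha=(10)^\infty$ and
$\sigma\alpha=\overline\alpha$. The gaps $G_1$ and $G_{11}$ touch at the point $1$,
and $\uu_q$ is closed. If $q^3=q^2+q+1$, then $\alpha=(110)^\infty$, so $q\in\vv$
and \eqref{34} fails. Now $1=l_{111}$ is not the right endpoint of any gap, and it
lies in $\overline{\uu_q}\setminus\uu_q$. Lemma~\ref{l51} approximates this $q$ by
the bases in which $(110)^N(11010)^\infty$ is the only expansion of $1$.
\end{example}

\end{document}
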